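# An approximation algorithm for chordal editing of noisy graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is chordal if it has no induced cycle of length four or more. Chordal Editing asks for the fewest edge additions and deletions that make a given graph chordal. We give a deterministic polynomial time algorithm which returns $O(k^2\log^8(k+2))$ edits whenever $k$ edits suffice. To our knowledge, no bound polynomial in $k$ was previously known. The algorithm rounds a linear program whose value $\Phi$ vanishes exactly on chordal graphs. The edit distance lies between $\Phi/3$ and a near-quadratic function of $\Phi$, and the exponent two cannot be lowered. Both kinds of edits are needed: if only deletions are allowed, then no polynomial time algorithm achieves a bound polynomial in the optimum, unless P = NP.

## 1. Introduction

Chordal graphs describe systems whose parts are assembled in a tree-like way. They are the sparsity patterns of symmetric matrices that can be eliminated without fill, the graphs of decomposable statistical models, and the intersection graphs of subtrees of a tree. A graph obtained from measurements will rarely be chordal, even when the underlying system is, since some of its edges are spurious and some true edges are missing. The *Chordal Editing* problem asks for the smallest number of edge additions and deletions that turn a given graph into a chordal one. The versions in which only additions or only deletions are allowed are called *Minimum Fill-In* and *Chordal Edge Deletion*.

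All three problems are NP-hard; see [20], [17] and [9] for additions, deletions and editing respectively. For Minimum Fill-In, Natanzon, Shamir and Sharan [16] gave a polynomial time algorithm which adds at most $8k^2$ edges when $k$ suffice. We know of no better published bound in terms of $k$ for general graphs. The problem has no polynomial time approximation scheme unless P = NP [5], and no constant factor approximation under the Small Set Expansion conjecture [19]. For the related problem of deleting *vertices*, Jansen and Pilipczuk [14] found the first algorithm with a ratio polynomial in the optimum. Better ratios were then obtained by Kim and Kwon [15] and by Agrawal, Lokshtanov, Misra, Saurabh and Zehavi [1], the latter being $O(\log^2 n)$.

Much less is known about approximation once edges may be deleted. Cao and Marx [4] solve Chordal Editing exactly in time $2^{O(k\log k)}n^{O(1)}$. In polynomial time this guarantees only $2^{O(k\log k)}$ edits: run their algorithm if $n\ge 2^{k\log k}$, and add all missing edges otherwise. One can also isolate the vertices found by the algorithm of [1], but then the cost depends on their degrees, which are not bounded in terms of $k$. Finally, Fiat and Ron [10] estimate the edit distance with additive error $\varepsilon n^2$, which gives no information when $k$ is small.

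In this article, we show that the guarantee of [16] extends to Chordal Editing, up to logarithmic factors. We introduce a parameter $\Phi(G)$, the value of a linear program, and prove in Theorem 2.2 that a chordal graph within $O(\Phi^2\log^8(\Phi+2))$ edits of $G$ can be found in polynomial time. Since $\Phi(G)$ is at most three times the optimum $k$, this is an $O(k\log^8(k+2))$-approximation. The algorithm deletes only $O(k\log^4(k+2))$ edges, and the quadratic term comes entirely from additions. We also show that Minimum Fill-In reduces to Chordal Editing without changing the optimum. Hence any ratio $O(k^{1-\varepsilon})$ for editing would improve on [16] as well.

It is natural to ask whether the additions can be avoided when deletions alone suffice. We show in Theorem 2.5 that they cannot: Chordal Edge Deletion has no approximation ratio polynomial in the optimum, and none of the form $n^{1-\varepsilon}$, unless P = NP. In this sense editing is easier than deletion. Cao and Xu [6] discuss the same contrast for cluster graphs and split graphs.

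The difficulty lies in the long induced cycles. A long cycle cannot be repaired by a few additions, so it has to be cut. To make sure that an edge $uv$ lies on no induced cycle of length at least four, we must separate $u$ from $v$ in the graph obtained by removing that edge and the common neighbours of its ends. This is a different graph for each edge, while the deletions must be shared among all of them. Our main technical result, Theorem 4.4, solves these cut problems simultaneously with a polylogarithmic loss.

Several of our tools are standard. We use region growing [11], charging each cut to its smaller side as in [18], and we maintain small diameter while vertices are removed, as in [7]. Rounding a linear program and recursing on balanced separators built from cliques is the approach of [14, 1] to vertex deletion. Our separator, constructed in Section 4, need not be a clique. The final triangulation step is a result of Berry, Golumbic and Lipshteyn [2], for which we include a proof.

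The paper is organized as follows. Section 2 defines $\Phi$ and states the results. Section 3 treats the special case in which the edges to be protected all meet one clique. Section 4 handles the general case by recursion. In Section 5 we add edges and finish the proof of the main theorem. Section 6 contains the hardness results, and Section 7 lists some open questions.

## 2. Definitions and main results

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. For a vertex set $Y$, let $N[Y]$ be the union of the sets $N[v]$ with $v\in Y$, and let $N(Y)=N[Y]\setminus Y$. The set of ends of an edge set $F$ is $V(F)$. A *hole* is an induced cycle with at least four vertices. We write $\operatorname{ed}(G)$ for the minimum of $|E(G)\triangle E(H)|$ over all chordal graphs $H$ on $V(G)$. Logarithms are to base 2.

**Definition 2.1.** A *detour* of an edge $uv$ is a path from $u$ to $v$ in $G-uv$ which contains no common neighbour of $u$ and $v$.

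An edge lies on a hole exactly when it has a detour. Indeed, the rest of the hole is a detour, and a detour with the fewest edges forms a hole together with $uv$. We will often use the following observation. Suppose that a walk from $u$ to $v$ has at least one internal vertex, and that no internal vertex is $u$, $v$, or a common neighbour of the two. Then the walk contains a detour of $uv$.

For weights $x$ on the edges, write $x(Q)$ for the total weight of the edges of $Q$. We define $\Phi(G)$ to be the minimum of $\sum_e x_e+\sum_v y_v$ over all $x,y\ge0$ satisfying

$$
y_u+y_v+x(Q)\ \ge\ 1\qquad\text{for every edge } uv \text{ and every detour } Q \text{ of } uv. \tag{1}
$$

A violated constraint can be found by one shortest path computation for each edge. So an optimal solution can be computed in polynomial time by the ellipsoid method [13]. Clearly $\Phi(G)=0$ if $G$ is chordal, and $\Phi(G)\ge1$ otherwise.

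Our main result is the following. Its proof occupies Sections 3 to 5.

**Theorem 2.2.** *Let $(x,y)$ be a nonnegative rational solution of (1), and put $\xi=\sum_e x_e$ and $\eta=\sum_v y_v$. In deterministic polynomial time one can find an edge set $F$ and a vertex set $X$ with*

$$
|F|=O\big(\xi\log^4(\xi+2)\big),\qquad |X|\le 4\eta+2|F|,
$$

*together with a chordal graph obtained from $G-F$ by adding edges with both ends in $X$. In particular, one can find a chordal graph within $O(\Phi^2\log^8(\Phi+2))$ edits of $G$, where $\Phi=\Phi(G)$.*

The next lemma compares $\Phi$ with the best possible solution.

**Lemma 2.3.** *If $G$ can be made chordal by $d$ deletions and $a$ additions, then (1) has a solution with $\xi=d$ and $\eta\le2(a+d)$. Consequently $\Phi(G)\le3\operatorname{ed}(G)$.*

*Proof.* Let $H$ be the resulting chordal graph. Let $x$ be the indicator of the deleted edges, and let $y$ be the indicator of the ends of all edited pairs. Suppose that $y_u+y_v+x(Q)=0$ for a detour $Q$ of $uv$. Then $u$ and $v$ have the same neighbourhoods in $H$ as in $G$, and $Q$ is a path of $H$. So $Q$ is a detour of $uv$ in $H$, which is impossible. ∎

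**Corollary 2.4.**

1. *Chordal Editing has a deterministic polynomial time algorithm which makes $O(k^2\log^8(k+2))$ edits, where $k=\operatorname{ed}(G)$.*
2. *Given $d$ and $a$, one can in polynomial time either conclude that $G$ cannot be made chordal by at most $d$ deletions and at most $a$ additions, or make it chordal by $O(d\log^4(d+2))$ deletions and by additions inside a set of $O(a+d\log^4(d+2))$ vertices.*

*Proof.* The first part follows from Theorem 2.2 and Lemma 2.3. For the second, add the constraints $\xi\le d$ and $\eta\le2(a+d)$ to (1), and apply Theorem 2.2 if the program is feasible. ∎

The exponent two in Theorem 2.2 is best possible. For $t\ge2$, the graph $K_{t,t}$ has $\Phi\le t$, as we see by putting $y=1$ on one side. It has $\binom t2^2$ holes of length four, and each pair of vertices lies in at most $(t-1)^2$ of them. Hence $\operatorname{ed}(K_{t,t})\ge t^2/4$.

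Our second theorem concerns the two one-sided problems.

**Theorem 2.5.**

1. *Minimum Fill-In reduces to Chordal Editing in polynomial time. The reduction preserves the optimum, and every solution maps back to a solution of no greater cost.*
2. *Let $q$ be a polynomial and let $\varepsilon>0$. Unless P = NP, no polynomial time algorithm for Chordal Edge Deletion always deletes at most $q(\mathrm{opt})$ edges, and none has ratio $n^{1-\varepsilon}$ on $n$-vertex graphs.*

## 3. Clearing the edges at a clique

In this section and the next we only delete edges. Fix a number $\lambda\ge1$, and put

$$
h=\lfloor\log\lambda\rfloor+2,\qquad \delta=\frac1{50h},\qquad p=\Big\lceil\log\frac{4\lambda}{\delta}\Big\rceil .
$$

An *instance* $(G,P,\ell)$ consists of a graph $G$, a set $P$ of vertices called *probes*, and edge lengths $\ell(e)\in[0,\delta]$ with total $\ell(G)\le\lambda$. The length of a walk is the sum of the lengths of its edges. A *probe edge* is an edge with both ends in $P$. The instance has *gap* $\gamma$ if every detour of every probe edge has length at least $\gamma$.

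All instances below have gap $1/2$. Since $\delta\le1/100$, we will reach a contradiction whenever we find a detour of a probe edge of length at most $15\delta$.

An edge set $F$ *clears* an edge $e$ if it contains $e$ or contains an edge of every detour of $e$. Detours are always taken in the graph of the instance, before $F$ is removed. Our goal is to clear all probe edges, using only edges of positive length. We begin with a version of region growing for a nested family of subgraphs.

**Lemma 3.1.** *Let $V_1\supseteq\dots\supseteq V_m$ be vertex sets of an instance. In polynomial time one can find a set $F$ of at most $8p^2\ell(G)/\delta$ edges, all of positive length, with the following property. For every $i$, any two vertices in the same component of $G[V_i]-F$ are joined by a path of length at most $\delta$ in $G[V_i]$. If $m=1$, the path can be taken inside that component.*

*Proof.* Start with $F=\emptyset$, and treat $i=1,\dots,m$ in turn. As long as a component $D$ of $G[V_i]-F$ has two vertices $u,u'$ at distance more than $\delta$ in $D$, we make a cut as follows.

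The balls of radius $\delta/2$ around $u$ and $u'$ in $D$ are disjoint. So one of them, say the ball around $u$, spans edges of total length at most $\ell(D)/2$. Let $B(r)$ be the ball of radius $r$ around $u$. Let $\operatorname{vol}(r)$ be the total length of the edges of $D$ with an end in $B(r)$, and let $\operatorname{cut}(r)$ be the number of edges of $D$ leaving $B(r)$.

A shortest path from $u$ to $u'$ shows that $\operatorname{vol}(\delta/4)\ge\delta/4$. Also $\operatorname{vol}(\delta/2)\le\lambda\le2^p\delta/4$. Divide $[\delta/4,\delta/2]$ into $p$ intervals of width $\omega=\delta/(4p)$. On one of them, say $[r_0,r_0+\omega]$, the volume at most doubles. An edge $e$ leaves $B(r)$ only for $r$ in an interval of width at most $\ell(e)$. Therefore

$$
\int_{r_0}^{r_0+\omega}\operatorname{cut}(r)\,dr\ \le\ \operatorname{vol}(r_0+\omega)\ \le\ 2\operatorname{vol}(r_0).
$$

So some $r\le\delta/2$ satisfies $\operatorname{cut}(r)\le(8p/\delta)\operatorname{vol}(r)$. We find such an $r$ by trying all distinct balls, and add the edges leaving $B(r)$ to $F$. There is at least one such edge, and none has length zero.

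Charge $(8p/\delta)\ell(e)$ to every edge $e$ counted in $\operatorname{vol}(r)$. An edge is charged at most once as a leaving edge. Whenever it is charged as an edge inside the ball, its component has total length more than $\delta$, and this total then drops by at least a half. Components never grow. So each edge is charged at most $\log(\lambda/\delta)+2\le p$ times, which gives the bound on $|F|$.

At the end of stage $i$, every component of $G[V_i]-F$ has diameter at most $\delta$. Later deletions only split these components, and the lemma follows. ∎

Let $K\subseteq P$ be a clique, possibly empty. The *level* of a vertex $u\notin K$ is the number $|N(u)\cap K|$. On a short path, this count determines a vertex whose neighbourhood in $K$ contains all the others.

**Lemma 3.2.** *Let $Q$ be a path in $G-K$ of length at most $\delta$, and let $t$ be a vertex of maximum level on $Q$. Then every vertex of $K$ with a neighbour on $Q$ is adjacent to $t$.*

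*Proof.* Suppose that $z\in K$ has a neighbour on $Q$ but is not adjacent to $t$. Let $w$ be a neighbour of $z$ with the fewest edges of $Q$ between it and $t$. The level of $w$ is at most that of $t$, so some $z'\in K$ is adjacent to $t$ and not to $w$.

Consider the path which goes from $z'$ to $t$, along $Q$ to $w$, and then to $z$. Its only internal vertex adjacent to $z$ is $w$, and $w$ is not adjacent to $z'$. So it is a detour of the probe edge $zz'$ of length at most $3\delta$, a contradiction. ∎

**Proposition 3.3.** *In polynomial time one can find a set $F_K$ of at most $8p^2\ell(G)/\delta$ edges, all of positive length, which clears every probe edge with an end in $K$.*

*Proof.* Let $L_\theta$ be the set of vertices outside $K$ of level at most $\theta$. Obtain $F_K$ by applying Lemma 3.1 to $L_{|K|}\supseteq\dots\supseteq L_0$.

Suppose that a probe edge $va$ with $v\in K$ has a detour $Q$ which avoids $F_K$. Traverse $Q$ from $a$, and let $b$ be the first vertex after $a$ which lies in $N[v]$. The vertex following $a$ is neither $v$ nor a common neighbour of $v$ and $a$, so it lies outside $N[v]$. Thus the part $Q'$ of $Q$ strictly between $a$ and $b$ is nonempty. It avoids $N[v]$, and in particular it avoids $K$. It also follows that $b\ne v$. So $b$ is a neighbour of $v$ on the detour, and is therefore not adjacent to $a$.

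Let $t$ be a vertex of maximum level $\theta$ on $Q'$. Then $Q'$ lies in one component of $G[L_\theta]-F_K$. Hence each end of $Q'$ is joined to $t$ by a path of length at most $\delta$ in $G[L_\theta]$. The vertex $t$ has maximum level on both paths and is not adjacent to $v$. By Lemma 3.2, both paths avoid $N[v]$.

Now walk from $a$ along these two paths to $b$, and then to $v$. This walk has length at most $5\delta$ and contains a detour of $va$, a contradiction. ∎

## 4. Clearing all probe edges

To handle all probe edges, we look for a balanced separator $T$ whose probes form a clique. The edges at that clique are cleared by Proposition 3.3. For every other probe edge, $T$ will behave like a clique up to a small error in length, and this lets us recurse on the pieces.

Fix an instance with $\ell(G)>0$. A vertex set is *heavy* if the edges with at least one end in it have total length more than $\ell(G)/2$. Supersets of heavy sets are heavy. Any two heavy sets *touch*, that is, they share a vertex or are joined by an edge.

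For a probe $v$ and a vertex $u\notin N[v]$, let $B_v(u,r)$ be the ball of radius $r$ around $u$ in the graph $G-N[v]$. Define

$$
R_v(r)=\{u\notin N[v] : B_v(u,r)\text{ is heavy}\}.
$$

A probe $v$ is *central* if $R_v(\delta)=\emptyset$. Choose an inclusion-maximal clique $K$ of central probes, which is empty if there are none. Let $W$ be the set of vertices outside $K$ which are adjacent to every vertex of $K$. By maximality, no probe in $W$ is central. Our separator is

$$
T=K\cup\{u\in W : u\in N[R_v(9\delta)]\text{ for every } v\in P\cap W\}. \tag{2}
$$

Since $v\notin N[R_v(9\delta)]$, we have $T\cap P=K$. We first show that $T$ is tightly connected from the point of view of every probe edge away from $K$.

**Lemma 4.1.** *Let $va$ be a probe edge with $v,a\notin K$, and let $Z$ consist of $v$, $a$ and their common neighbours. Any two distinct vertices $s,s'\in T\setminus Z$ are joined by a path of length at most $21\delta$ in $G-Z$.*

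*Proof.* Suppose first that one of $v,a$ is not in $W$. Then some $z\in K$ is not adjacent to it, so $z\notin Z$. The vertex $z$ is adjacent to every other vertex of $T$. This gives a path with at most two edges.

Otherwise $v,a\in W$, and so $K\subseteq Z$. By (2), each of $s,s'$ is equal or adjacent to the centre of a heavy ball of radius $9\delta$ in $G-N[v]$. These two balls touch. We obtain a walk from $s$ to $s'$ of length at most $\delta+9\delta+\delta+9\delta+\delta$, whose other vertices lie outside $N[v]$. Since $Z\subseteq N[v]$, the lemma follows. ∎

The next lemma shows that $T$ is balanced. It is the heart of the proof.

**Lemma 4.2.** *Let $C$ be a set of vertices disjoint from $T$, any two of which are joined by a path of length at most $\delta$ in $G[C]$. Then $C$ is not heavy.*

*Proof.* Suppose that $C$ is heavy.

**Claim 1.** $C\cap W\ne\emptyset$.

*Proof of Claim 1.* Let $t$ be a vertex of maximum level in $C$, and let $z\in K$. If $C$ avoided $N[z]$, then $B_z(t,\delta)$ would contain $C$ and be heavy, although $z$ is central. So $z$ has a neighbour in $C$. Apply Lemma 3.2 to a path of length at most $\delta$ in $G[C]$ from $t$ to this neighbour. It shows that $z$ is adjacent to $t$. Hence $t\in W$. ∎

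Call a probe $v\in P\cap W$ *blocking* if some vertex of $C\cap W$ lies outside $N[R_v(9\delta)]$. Since $C$ is disjoint from $T$, Claim 1 and (2) show that a blocking probe exists. Choose one, $v$, with $|R_v(4\delta)|$ as small as possible, and let $u\in C\cap W$ lie outside $N[R_v(9\delta)]$.

As $v$ is not central, there is a heavy ball $B=B_v(c,\delta)$. The sets $B$ and $C$ touch. So there is a path $Q$ of length at most $2\delta$ from a vertex of $B$ to $u$, all of whose vertices after the first lie in $C$. Let $Y$ be the union of $B$ and the longest initial segment of $Q$ which avoids $N[v]$.

The set $Y$ avoids $N[v]$. Within $G[Y]$, every vertex is at distance at most $3\delta$ from $c$, and hence at most $4\delta$ from every vertex of $B$. Therefore

$$
Y\subseteq R_v(4\delta). \tag{3}
$$

In particular $u\notin Y$, so $Q$ has a first vertex $w$ in $N[v]$. This vertex lies in $C$, and its predecessor lies in $Y$. Thus $w\ne v$, and $w$ is adjacent to $v$. Moreover, $c$ is joined to $w$ by a path of length at most $3\delta$ whose other vertices are in $Y$.

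**Claim 2.** $w\in W$.

*Proof of Claim 2.* Suppose that some $z\in K$ is not adjacent to $w$. If $B$ avoided $N[z]$, then $B\subseteq B_z(c,\delta)$, which is impossible since $z$ is central. Also $z\notin B$, because $z$ is adjacent to $v$. So $z$ has a neighbour in $B$.

Walk from $z$ to this neighbour, through $B$ to $c$, through $Y$ to $w$, and then to $v$. The length is at most $\delta+\delta+3\delta+\delta=6\delta$. Each internal vertex either lies outside $N[v]$ or is $w$, which is not adjacent to $z$. So the walk contains a detour of the probe edge $zv$, a contradiction. ∎

We now have $w\in C\cap W$ and $w\notin T$. By (2), there is a probe $v'\in P\cap W$ such that

$$
w\notin N[R_{v'}(9\delta)]. \tag{4}
$$

This probe is blocking.

**Claim 3.** $R_{v'}(4\delta)$ is a proper subset of $R_v(4\delta)$.

*Proof of Claim 3.* If $Y$ avoided $N[v']$, then the argument for (3) would give $Y\subseteq R_{v'}(4\delta)$. This contradicts (4), because $w$ has a neighbour in $Y$. So there is a vertex $z\in Y\cap N[v']$. In particular $v'\ne v$, and $z$ belongs to $R_v(4\delta)$ but not to $R_{v'}(4\delta)$.

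It remains to prove the inclusion. Let $u'\in R_{v'}(4\delta)$, and put $B'=B_{v'}(u',4\delta)$. It is enough to show that $B'$ avoids $N[v]$, since then $B_v(u',4\delta)$ contains the heavy set $B'$. Suppose that $z'\in B'\cap N[v]$.

First assume that $v$ and $v'$ are not adjacent. Then $v$ is a vertex of $G-N[v']$, and in that graph it is at distance at most $5\delta$ from $u'$. So $B'\subseteq B_{v'}(v,9\delta)$, and therefore $v\in R_{v'}(9\delta)$. As $w$ is adjacent to $v$, this contradicts (4).

Now assume that $v$ and $v'$ are adjacent. Both then lie in $N[v]\cap N[v']$, and this set is disjoint from $Y\cup B'$. In particular, $z$ is a neighbour of $v'$, and $z'$ is a neighbour of $v$. The heavy sets $B$ and $B'$ touch. Walk from $v'$ to $z$, through $Y$ to $c$, through $B$ and then $B'$ to $u'$, through $B'$ to $z'$, and finally to $v$. The length is at most

$$
\delta+3\delta+(\delta+\delta+4\delta)+4\delta+\delta=15\delta .
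$$

All internal vertices lie in $Y\cup B'$. So the walk contains a detour of the probe edge $vv'$, again a contradiction. ∎

Claim 3 contradicts the choice of $v$, and the lemma is proved. ∎

We can now split the instance. Apply Lemma 3.1 to the single set $V(G)\setminus T$, and call the resulting edge set $F_T$. The vertex sets of the components of $(G-T)-F_T$ will be called *clusters*.

For a cluster $C$, put $S=N(C)\cap T$ and define a graph $G_C$ on $C\cup S$. It keeps the edges of $G[C\cup S]$ which have an end in $C$, with their lengths. In addition, every two vertices of $S$ are joined by an edge of length zero. The probes of this *child instance* are $P\cap C$.

For an edge inside $C$, the common neighbours of its ends in $G_C$ are just their common neighbours in $G$ which lie in $C\cup S$. Note also that every edge of positive length in $G_C$ is an edge of $G$.

**Lemma 4.3.** *Suppose that the instance has gap $\gamma\ge1/2$.*

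1. *Each child satisfies $\ell(G_C)\le\ell(G)/2$, and $\sum_C\ell(G_C)\le\ell(G)$.*
2. *Each child has gap $\gamma-21\delta$.*
3. *Suppose that, for each cluster $C$, a set $F_C$ of edges of positive length clears all probe edges of the child. Then $F_K\cup F_T\cup\bigcup_C F_C$ clears all probe edges of $G$.*

*Proof.* (1) By Lemmas 3.1 and 4.2, no cluster is heavy. This gives the first inequality. The second holds because an edge of positive length belongs to at most one child.

(2) Let $Q$ be a detour of a probe edge in $G_C$. If $Q$ has at most one vertex in $S$, then it is also a detour in $G$. Otherwise, let $s$ and $s'$ be its first and last vertices in $S$. Replace the part of $Q$ between them by the path given by Lemma 4.1. The resulting walk contains a detour in $G$. Hence $\gamma\le\ell(Q)+21\delta$.

(3) Probe edges with an end in $K$ are cleared by $F_K$. Any other probe edge $e$ has both ends outside $T$. So either $e\in F_T$, or both ends lie in one cluster $C$. In the second case we may assume that $e\notin F_C$. Let $Q$ be a detour of $e$ in $G$ which avoids $F_T$.

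If $Q$ stays inside $C$, then it is a detour in $G_C$ and so meets $F_C$. Otherwise, let $s$ and $s'$ be its first and last vertices outside $C$. Each is joined to $C$ by an edge not in $F_T$, so both lie in $S$. If they are distinct, replace the part of $Q$ between them by the edge $ss'$ of length zero. We obtain a detour in $G_C$ whose edges of positive length all belong to $Q$. One of these edges lies in $F_C$. ∎

> **Algorithm 1: Clearing the probe edges**
>
> **input:** an instance $(G,P,\ell)$
>
> **output:** an edge set which clears every probe edge
>
> 1. If $\ell(G)<1/2$, return $\emptyset$.
> 2. Choose a maximal clique $K$ of central probes, and compute $T$ from (2).
> 3. Compute $F_K$ by Proposition 3.3 and $F_T$ by Lemma 3.1.
> 4. For each cluster $C$, let $F_C$ be the output of Algorithm 1 on the child instance.
> 5. Return $F_K\cup F_T\cup\bigcup_C F_C$.

The numbers $\lambda$, $h$, $\delta$ and $p$ stay fixed throughout the recursion.

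**Theorem 4.4.** *On an instance with gap $1$, Algorithm 1 runs in polynomial time and returns a set of $O(\lambda\log^4(\lambda+2))$ edges which clears every probe edge.*

*Proof.* By Lemma 4.3 and induction, an instance at depth $j\le h$ has total length at most $\lambda/2^j$ and has gap

$$
1-21j\delta\ \ge\ 1-\tfrac{21}{50}\ >\ \tfrac12 .
$$

Since $\lambda/2^h<1/2$, the recursion stops by depth $h$. When it stops, the total length is smaller than the gap, so no probe edge has a detour. Correctness now follows from part 3 of Lemma 4.3.

The instances at any one depth have total length at most $\lambda$. Each call selects at most $16p^2\ell(G)/\delta$ edges in step 3. So the output has at most

$$
h\cdot\frac{16p^2\lambda}{\delta}=800\,h^2p^2\lambda
$$

edges. Both $h$ and $p$ are $O(\log(\lambda+2))$.

Finally, the original instance has $m$ edges, each of length at most $\delta<1$. Hence at most $2m$ calls at each depth go beyond step 1. Each of them takes polynomial time and creates at most $|V(G)|$ children. ∎

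## 5. Adding edges

Once no probe edge lies on a hole, the remaining holes can be destroyed without touching any probe. This is due to Berry, Golumbic and Lipshteyn [2]. We give a short proof of the form that we need.

**Lemma 5.1.** *Let $X\subseteq V(G)$, and suppose that no edge of $G-X$ lies on a hole of $G$. Then $G$ can be made chordal, in polynomial time, by adding edges with both ends in $X$.*

*Proof.* We use induction on the number of vertices. If $X=V(G)$, add all missing edges. Otherwise choose $v\notin X$. If $v$ is adjacent to all other vertices, apply induction to $G-v$ and put $v$ back.

In the remaining case, let $C$ be a component of $G-N[v]$, and put $S=N(C)\subseteq N(v)$. Suppose that $s,s'\in S$ are not adjacent. A shortest path from $s$ to $s'$ with interior in $C$ forms a hole together with $v$. This hole contains the edges $vs$ and $vs'$, so $s,s'\in X$.

Let $G_1$ and $G_2$ be obtained from $G[C\cup S]$ and $G-C$ by making $S$ a clique. Both are smaller than $G$, and all added edges lie inside $X$.

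We check that both satisfy the hypothesis. Suppose that a hole of $G_i$ contains an edge $e$ with both ends outside $X$. The hole must use an added edge $ss'$, since otherwise it is a hole of $G$. It then has no other vertex in the clique $S$. If $i=1$, replace $ss'$ by the path $s,v,s'$. If $i=2$, replace it by a shortest path from $s$ to $s'$ with interior in $C$. In both cases we get a hole of $G$ through $e$, a contradiction.

By induction, $G_1$ and $G_2$ have chordal completions of the required kind. Their union contains $G$. It is chordal, because it consists of two chordal graphs glued along a clique [8].

The non-edges of $G_1$ and $G_2$ form disjoint sets of non-edges of $G$, and neither set contains a pair consisting of $v$ and a vertex of $C$. So fewer than $|V(G)|^2$ splits occur in all, and the running time is polynomial. ∎

*Proof of Theorem 2.2.* Put $P=\{v: y_v<1/4\}$, $\ell=2x$ and $\lambda=2\xi$. At most $4\eta$ vertices lie outside $P$. By (1), every detour of an edge with both ends in $P$ has length more than $1$.

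If $\lambda<1$, there is no such detour. We then take $F=\emptyset$ and $X=V(G)\setminus P$, and apply Lemma 5.1. So assume that $\lambda\ge1$, and define $h$ and $\delta$ as in Section 3.

Let $F_0$ be the set of edges of length more than $\delta$. Then $|F_0|\le\lambda/\delta=50h\lambda$. Put $G_0=G-F_0$ and $P_0=P\setminus V(F_0)$. The vertices of $P_0$ have the same neighbourhoods in $G_0$ as in $G$. So a detour in $G_0$ of an edge inside $P_0$ is also a detour in $G$. Thus $(G_0,P_0,\ell)$ is an instance with gap $1$.

Let $F_1$ be the output of Algorithm 1 on this instance, and define

$$
F=F_0\cup F_1,\qquad X=(V(G)\setminus P)\cup V(F).
$$

By Theorem 4.4, these sets have the stated sizes.

Suppose that an edge $e$ of $G-F$, with both ends outside $X$, lies on a hole of $G-F$. Then $e$ has a detour $Q$ in $G-F$. The ends of $e$ lie in $P_0$ and have the same neighbourhoods in $G-F$ as in $G_0$. So $Q$ is a detour of the probe edge $e$ in $G_0$. But $F_1$ contains neither $e$ nor an edge of $Q$, contrary to Theorem 4.4.

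Hence Lemma 5.1 applies to $G-F$ and $X$. The resulting chordal graph is within $|F|+\binom{|X|}{2}$ edits of $G$. For an optimal solution of (1) we have $\xi,\eta\le\Phi$, which gives the last assertion. ∎

## 6. The one-sided problems

Both parts of Theorem 2.5 use the same simple construction. To *guard* an edge $uv$ with $M$ vertices is to add $M$ new vertices, each adjacent to $u$ and $v$ only. Guarding an edge of a chordal graph leaves it chordal, since each new vertex has a clique as its neighbourhood.

*Proof of Theorem 2.5.* (1) Let $G$ have $n\ge2$ vertices, and obtain $G^*$ by guarding every edge with $M=2n^2$ vertices. Every chordal completion of $G$ gives a chordal completion of $G^*$ of the same cost.

Conversely, let $H^*$ be a chordal graph at edit distance $t$ from $G^*$. If $t\ge\binom n2$, then the complete graph is a completion of $G$ of cost at most $t$. So assume that $t<\binom n2$. For each edge $uv$ of $G$, at least $n^2$ of its guards are still adjacent to both $u$ and $v$ in $H^*$. If $uv$ were missing from $H^*$, these guards would have to be pairwise adjacent, since $H^*$ has no hole of length four. That would take $\binom{n^2}{2}>t$ additions. Hence $H^*[V(G)]$ is a chordal completion of $G$ of cost at most $t$.

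(2) Given graphs $G_1\subseteq G_2$ on the same $n\ge2$ vertices, it is NP-complete to decide whether some chordal graph $H$ satisfies $G_1\subseteq H\subseteq G_2$ [3, 12]. Obtain $G^*$ from $G_2$ by guarding each edge of $G_1$ with $M$ vertices.

If such an $H$ exists, then $G^*$ can be made chordal by deleting the at most $n^2$ edges of $G_2$ outside $H$.

Conversely, suppose that deleting at most $M-2$ edges from $G^*$ gives a chordal graph $H^*$. Each edge $uv$ of $G_1$ then has two guards which are still adjacent to both $u$ and $v$. These guards are not adjacent to each other, so $uv$ must belong to $H^*$. Thus the restriction of $H^*$ to the original vertices is a chordal graph between $G_1$ and $G_2$.

It is therefore NP-hard to distinguish an optimum of at most $n^2$ from an optimum of at least $M-1$, for any polynomially bounded $M\ge n^2+2$.

For the first assertion, we may assume that $q$ has nonnegative integer coefficients and that $q(k)\ge k$. Take $M=q(n^2)+2$.

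For the second, we may assume that $\varepsilon<1$. Take $M=n^{\lceil5/\varepsilon\rceil}$. The graph $G^*$ has at most $Mn^2$ vertices. When $H$ exists, an algorithm with the stated ratio deletes at most

$$
n^2(Mn^2)^{1-\varepsilon}\ \le\ n^4M^{1-\varepsilon}\ \le\ M/n\ <\ M-1
$$

edges, so it distinguishes the two cases. ∎

The exponent in part 2 is tight. Any edge deletion solution gives a vertex deletion solution of no greater size. So isolating the vertices returned by the $O(\log^2n)$-approximation of [1] is an $O(n\log^2n)$-approximation for Chordal Edge Deletion.

## 7. Conclusions and further work

We introduced a polynomial time computable parameter $\Phi$ and showed that

$$
\tfrac13\,\Phi(G)\ \le\ \operatorname{ed}(G)\ \le\ O\big(\Phi(G)^2\log^8(\Phi(G)+2)\big).
$$

The upper bound is constructive, and gives an approximation algorithm for Chordal Editing whose ratio is nearly linear in the optimum. No ratio polynomial in the optimum is possible for Chordal Edge Deletion, unless P = NP.

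We have not obtained a polylogarithmic ratio for the total number of edits. By Theorem 2.5, this would give the same ratio for Minimum Fill-In. The example $K_{t,t}$ shows that it would also require a stronger lower bound than $\Phi$. A constant ratio is ruled out under the Small Set Expansion conjecture, by Theorem 2.5 and [19].

Two more modest questions remain. We made no attempt to optimize the logarithmic factors, and it would be interesting to know whether $O(k^2)$ edits can be guaranteed. It would also be natural to extend Corollary 2.4 to the setting of [4], where there is a third budget for vertex deletions.

## References

[1] A. Agrawal, D. Lokshtanov, P. Misra, S. Saurabh and M. Zehavi, Polylogarithmic approximation algorithms for weighted-$\mathcal F$-deletion problems, arXiv:1707.04908.

[2] A. Berry, M. C. Golumbic and M. Lipshteyn, Recognizing chordal probe graphs and cycle-bicolorable graphs, *SIAM J. Discrete Math.* 21 (2007), 573–591.

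[3] H. L. Bodlaender, M. R. Fellows and T. J. Warnow, Two strikes against perfect phylogeny, *Proc. ICALP*, 1992.

[4] Y. Cao and D. Marx, Chordal editing is fixed-parameter tractable, arXiv:1405.7859.

[5] Y. Cao and R. B. Sandeep, Minimum fill-in: inapproximability and almost tight lower bounds, arXiv:1606.08141.

[6] Y. Cao and Y. Xu, Cluster deletion is as hard to approximate as vertex cover, arXiv:2608.04883.

[7] S. Chechik and T. Zhang, Dynamic low-stretch spanning trees in subpolynomial time, *Proc. SODA*, 2020.

[8] G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.

[9] P. G. Drange, M. S. Dregi, D. Lokshtanov and B. D. Sullivan, On the threshold of intractability, arXiv:1505.00612.

[10] N. Fiat and D. Ron, On efficient distance approximation for graph properties, arXiv:2001.01452.

[11] N. Garg, V. V. Vazirani and M. Yannakakis, Approximate max-flow min-(multi)cut theorems and their applications, *SIAM J. Comput.* 25 (1996), 235–251.

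[12] M. C. Golumbic, H. Kaplan and R. Shamir, Graph sandwich problems, *J. Algorithms* 19 (1995), 449–473.

[13] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[14] B. M. P. Jansen and M. Pilipczuk, Approximation and kernelization for chordal vertex deletion, arXiv:1605.03001.

[15] E. J. Kim and O. Kwon, Erdős–Pósa property of chordless cycles and its applications, arXiv:1711.00667.

[16] A. Natanzon, R. Shamir and R. Sharan, A polynomial approximation algorithm for the minimum fill-in problem, *SIAM J. Comput.* 30 (2000), 1067–1079.

[17] A. Natanzon, R. Shamir and R. Sharan, Complexity classification of some edge modification problems, *Discrete Appl. Math.* 113 (2001), 109–128.

[18] P. D. Seymour, Packing directed circuits fractionally, *Combinatorica* 15 (1995), 281–288.

[19] Y. Wu, P. Austrin, T. Pitassi and D. Liu, Inapproximability of treewidth, one-shot pebbling, and related layout problems, *J. Artificial Intelligence Res.* 49 (2014), 569–600.

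[20] M. Yannakakis, Computing the minimum fill-in is NP-complete, *SIAM J. Algebraic Discrete Methods* 2 (1981), 77–79.
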